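\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{const}[thm]{Construction}
\newtheorem{thmx}{Theorem}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\arc}{\operatorname{arc}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\tv}{\tilde v}

\title{\textbf{The Exact Range of Arc-Descent for Banach Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

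\begin{document}
\maketitle

\begin{abstract}
Perfectoid Banach algebras satisfy Tate acyclicity for $\arc_\varpi$-covers. We determine all Banach algebras over a perfectoid field of characteristic zero with this property. They are the algebras that have perfectoid residue fields and are acyclic, with uniform bounds, for covers by rational domains. We then measure the loss of norm in descent. If every $1$-cocycle has a primitive at most $C$ times as large, for some $C<|p|^{-p/(p-1)}$, then the $\arc_\varpi$-sheaf of the algebra is an affinoid perfectoid space. This bound is optimal: every real number from $|p|^{-p/(p-1)}$ on is the best constant of some algebra that satisfies descent.
\end{abstract}

\section{Introduction}

\subsection{Tate Acyclicity}

Tate's acyclicity theorem says that functions on an affinoid space glue along a finite cover by rational domains, with no higher obstruction. From Berkovich's point of view such a cover is one example of a surjection of compact Hausdorff spaces, and one may ask for which Banach algebras functions glue along all surjections. Perfectoid algebras are known to have this property. In this paper we find all the algebras that have it, and the exact quantitative condition that singles out the perfectoid ones.

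We first set up some notation. Let $K$ be a perfectoid field of characteristic $0$ and residue characteristic $p$.\footnote{In characteristic $p$ the question has a short answer. An equalizer of maps of perfect rings is perfect, so exactness of \eqref{amitsur} at its first two terms already forces $R$ to be perfectoid.} A \emph{Banach algebra} is a commutative non-archimedean Banach $K$-algebra, and all maps are bounded. We write $\cM(R)$ for the Berkovich spectrum, $\cH(x)$ for the completed residue fields, $R^u$ for the completion in the spectral seminorm, and $R^\circ$ for the unit ball of that seminorm. The $\arc_\varpi$-topology is generated by the finite families that are jointly surjective on spectra \cite{BM,Cas}.

\begin{defn}[Arc-acyclic algebras]
A \emph{perfectoid cover} of a Banach algebra $R$ is a map $R\to S$ to a perfectoid algebra such that $\cM(S)\to\cM(R)$ is surjective. Its \emph{Amitsur complex} has terms $S^{(n)}=(S^{\cotimes_R(n+1)})^u$. We call $R$ \emph{arc-acyclic} if
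\begin{equation}\label{amitsur}
0\to R\to S^{(0)}\to S^{(1)}\to S^{(2)}\to\cdots
\end{equation}
is exact and admissible for every perfectoid cover.
\end{defn}

Every $\arc_\varpi$-cover is refined by a perfectoid one, and each $S^{(n)}$ is perfectoid. Thus $S^{(\bullet)}$ computes the $\arc_\varpi$-cohomology of the structure sheaf.

The main theorem of Castano \cite[Theorem 1]{Cas} states that perfectoid algebras are arc-acyclic. In that case the uniformization does nothing, and the complex of unit balls is almost exact. His theorem rests on \cite[Proposition 8.10]{BS} and strengthens Scholze's $v$-descent \cite[Proposition 8.8]{Sch2}; see also \cite[Lemma 5.8]{Iva}. Since then Scholze has developed the arc-topology for all Banach rings \cite{Sch3}, and Cui, Li, Jiang and Yu have proved descent for almost vector bundles over a perfectoid base \cite{CLJY}. Descent in degree zero over non-perfectoid rings is studied by Hansen and Kedlaya under the name $v$-completeness \cite{HK}.

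Our first result replaces the hypothesis that $R$ is perfectoid by a necessary and sufficient condition. For a rational domain $U\subset\cM(R)$, let $\cO(U)$ be the uniformization of the rational localization. Write $\check H^n$ for \v Cech cohomology, in the colimit over all finite covers of $\cM(R)$ by rational domains. We call $R$ \emph{boundedly acyclic} if $R\to\check H^0(\cO)$ is bijective and each $\check H^n(\cO^\circ)$, $n\ge1$, is killed by a power of $p$. This condition is modelled on the plus-sheafiness of \cite{HK}.

\begin{thmx}[Tate acyclicity -- Theorem \ref{main}]\label{thmA}
For a Banach algebra $R$, the following are equivalent.
\begin{enumerate}[(1)]
\item $R$ is arc-acyclic.
\item The sequence \eqref{amitsur} is exact for one perfectoid cover.
\item $R$ is boundedly acyclic, and $\cH(x)$ is perfectoid for every $x\in\cM(R)$.
\end{enumerate}
In this case every rational localization of $R$ is uniform and arc-acyclic. Moreover, no uniformization is needed in \eqref{amitsur} when $\cM(S)$ is totally disconnected, for instance when $S$ is the Gelfand transform $\prod_x\cH(x)$.
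\end{thmx}

\subsection{The Descent Exponent}

Admissibility says that cocycles have primitives of comparable size. We now ask for the constant.

\begin{defn}
The \emph{descent exponent} $\nu(R)\in[0,\infty]$ is defined by letting $|p|^{-\nu(R)}$ be the infimum of all $C\ge1$ such that every cocycle $y\in S^{(1)}$ equals $dz$ for some $z\in S$ with $|z|\le C|y|$. It does not depend on the perfectoid cover (Lemma \ref{indep}).
\end{defn}

The integral form of Castano's theorem gives $\nu(R)=0$ for perfectoid $R$. The converse holds with a large margin, and it needs only $1$-cocycles.

\begin{thmx}[The gap -- Theorem \ref{gap}]\label{thmB}
Let $R$ be a Banach algebra with $\nu(R)<\frac p{p-1}$. Then $H^0(S^{(\bullet)})$ is perfectoid and represents the $\arc_\varpi$-sheaf of $R$, and $\nu(R)=0$. In particular, $R$ is perfectoid if and only if $0\to R\to S^{(0)}\to S^{(1)}$ is exact and $\nu(R)<\frac p{p-1}$.
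\end{thmx}

\begin{thmx}[The range -- Theorem \ref{range}]\label{thmC}
For every real number $N\ge\frac p{p-1}$ there is an arc-acyclic Banach algebra $R$ with $\nu(R)=N$.
\end{thmx}

So the class in Theorem \ref{thmA} is strictly larger than the class of perfectoid algebras, and Theorem \ref{thmB} fails at the endpoint.

\begin{example}
The residue field of $K\langle T\rangle$ at the Gauss point is not perfectoid, so $\nu(K\langle T\rangle)=\infty$ by Proposition \ref{residue}. Hence, over every $K$, the set of descent exponents is exactly
\[
\{0\}\cup\Big[\frac p{p-1},\infty\Big].
\]
\end{example}

The number $p/(p-1)$ enters as the fixed point of $N\mapsto1+N/p$. Below it the sharp map preserves distances, and this lets us move coboundaries from $S^{(\bullet)}$ to a ring of Witt vectors. Above it there are automorphisms of a perfectoid torus that translate the coordinate by a multiple of $p^N$ and yet are compatible with a linear retraction modulo $p^N$. We use them to kill cohomology classes by passing to bundles, in the spirit of Jouanolou's trick, while the retraction keeps the exponent from dropping.

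Our treatment of residue fields follows the strategy of He \cite[Theorem 4.23]{He1}, \cite{He2}, which is based on Tate's normalized traces \cite{Tat}; we give a direct proof of the statement we need. The principle that perfectoid residue fields reduce finer cohomology theories to analytic cohomology also appears in \cite{He1}, for towers of varieties.

\subsection{Organization}

Section \ref{sec2} collects the facts we use and proves Theorem \ref{thmB}. Section \ref{sec3} studies residue fields and rational domains, and proves Theorem \ref{thmA}. Section \ref{sec4} constructs the algebras of Theorem \ref{thmC}.

\section{Commutative Algebra}\label{sec2}

From now on we use additive valuations, with $v(p)=1$. For an element $a$ of a Banach algebra $R$ we put $v(a)=\min_{x\in\cM(R)}v(a(x))$. We call $R$ \emph{uniform} if its norm is equivalent to the spectral norm, and we then use the spectral norm. On tilts we put $v(a)=v(a^\sharp)$. Fix $t\in K^\flat$ with $v(t)=1$, and write $\pi^r=(t^r)^\sharp$ for $r\in\ZZ[1/p]$. A uniform algebra $P$ is perfectoid if and only if Frobenius is surjective on $P^\circ/\pi^\delta$ for one, equivalently every, $\delta\in\ZZ[1/p]\cap(0,1]$. Almost mathematics refers to the maximal ideal of $K^\circ$.

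In Section \ref{s21} we compare the Amitsur complexes of different covers. Section \ref{s22} introduces a ring of Witt vectors, which is used in Section \ref{s23} to prove the gap theorem.

\subsection{Amitsur complexes}\label{s21}

We use the following known results.

\begin{thm}\label{known}\leavevmode
\begin{enumerate}[(1)]
\item (\cite[Theorem 5.2]{Sch1}, \cite[Section 3.6]{KL}) Tilting is an equivalence between perfectoid $K$-algebras and perfect uniform Banach $K^\flat$-algebras, and $\sharp$ induces $P^{\flat\circ}/t\simeq P^\circ/\pi$. Fix a lift $u\in W(K^{\flat\circ})^\times$ of $p/\pi$. The map $\theta:W(P^{\flat\circ})\to P^\circ$ is surjective, with kernel generated by $\xi=p-[t]u$.
\item (\cite[Theorem 6.3]{Sch1}, \cite[Sections 2.5 and 3.3]{Cas}, \cite[Theorem 7.4]{BS}) Perfectoid algebras are stable under rational localizations, bounded products, completed filtered colimits and completed tensor products, and their tensor product norm is power-multiplicative. The uniformization of a quotient of a perfectoid algebra by a closed ideal is perfectoid.
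\item (\cite[Section 3.2]{Cas}) Surjectivity on Berkovich spectra is stable under base change.
\item (\cite[Theorem 1]{Cas}) If $R\to S$ is a perfectoid cover and $R$ is perfectoid, then the complex $0\to R^\circ\to S^{(0)\circ}\to S^{(1)\circ}\to\cdots$ is almost exact.
\end{enumerate}
\end{thm}

A map from $S^{(n)}$ to a uniform algebra is the same as a tuple of $n+1$ maps from $S$ that agree on $R$. The algebra $S^{(n)}$ is the uniformization of a quotient of $S^{\cotimes_K(n+1)}$, so it is perfectoid. Rescaling cocycles shows that
\[
\nu(R)=\inf\{r\in\ZZ[1/p]_{\ge0}:\ \pi^rH^1(S^{(\bullet)\circ})=0\}.
\]
The \emph{standard cover} of $R$ is the bounded product $\prod_{x\in\cM(R)}C_x$, where $C_x$ is a completed algebraic closure of $\cH(x)$. For this cover $\sharp:S^{\flat\circ}\to S^\circ$ is surjective.

\begin{lemma}\label{indep}
Up to almost quasi-isomorphism under $R^\circ$, the complex $S^{(\bullet)\circ}$ is independent of the perfectoid cover $S$. If \eqref{amitsur} is exact for one $S$, then $R$ is uniform and arc-acyclic, and each $H^n(S^{(\bullet)\circ})$ with $n\ge1$ is killed by a power of $p$.
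\end{lemma}

\begin{proof}
For two covers $S,S'$ put $P^{m,n}=(S^{(m)}\cotimes_RS'^{(n)})^u$. Then $P^{m,\bullet}$ is the Amitsur complex of a perfectoid cover of $S^{(m)}$, and $P^{\bullet,n}$ is that of a perfectoid cover of $S'^{(n)}$. By Theorem \ref{known}(4), the maps from $S^{(\bullet)\circ}$ and $S'^{(\bullet)\circ}$ to the total complex of $(P^{\bullet,\bullet})^\circ$ are almost quasi-isomorphisms. The remaining claims follow by inverting $p$ and applying the open mapping theorem.
\end{proof}

\subsection{A ring of Witt vectors}\label{s22}

\begin{const}
Put $Z=p/[t]$ and $\eta=Z-u=\xi/[t]$ in $W(K^\flat)$. For a perfectoid algebra $P$ let
\[
\BB(P)=\Big\{\sum_{n\ge0}[a_n]Z^n:\ a_n\in P^\flat,\ a_n\to0\Big\}\subset W(P^\flat),\qquad
\tv\Big(\sum[a_n]Z^n\Big)=\min_nv(a_n).
\]
This is a subring, and $\tv$ defines a complete submultiplicative norm on it; it is the ring $\widetilde{\mathcal R}^{\mathrm{int},1}_{P^\flat}$ of \cite[Section 5.1]{KL}. We write $\BB^\circ(P)=\{\tv\ge0\}$. The map $\theta$ extends by continuity to a ring map $\BB(P)\to P$ with $v(\theta(Y))\ge\tv(Y)$.
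\end{const}

\begin{lemma}\label{witt}
Let $P$ be perfectoid.
\begin{enumerate}[(1)]
\item Let $0\le N<\frac p{p-1}$, and let $a,a'\in P^{\flat\circ}$ satisfy $v(a^\sharp-a'^\sharp)\ge N$. Then $v(a-a')\ge N$ and $\tv([a]-[a']-[a-a'])\ge1+N/p$.
\item For $\varepsilon\in\ZZ[1/p]\cap(0,1]$, Teichm\"uller lifts identify the polynomial ring $(P^{\flat\circ}/t^\varepsilon)[Z]$ with $\BB^\circ(P)/[t^\varepsilon]$.
\item The sequence $0\to\BB^\circ(P)\xrightarrow{\eta}\BB^\circ(P)\xrightarrow{\theta}P^\circ\to0$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $h=a-a'$, $m=\min(v(h),N)$ and $D=[a]-[a']-[h]$. The Witt coordinates of $D$ are integral polynomials in $a'$ and $h$ that vanish at $h=0$, and the zeroth one is zero. So $D=\sum_{n\ge1}p^n[c_n]$ with $v(c_n)\ge m/p^n$. Since $m<\frac p{p-1}$, we get
\[
\tv(D)\ge\min_{n\ge1}(n+m/p^n)=1+m/p>m.
\]
If $v(h)<N$, then $h^\sharp=a^\sharp-a'^\sharp-\theta(D)$ has valuation greater than $m=v(h)$, which is absurd. Hence $m=N$.

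The case $N=0$ of (1) shows that $a\mapsto[a]$ is additive modulo $[t]$. This gives the ring map in (2). It is bijective because the expansion $\sum[a_n]Z^n$ is unique.

For (3), note that $\eta$ is a monic polynomial modulo $[t]$. As $\BB^\circ(P)$ is $[t]$-torsion free and $[t]$-adically separated, $\eta$ is a non-zero divisor. Modulo $\eta$, an element $\sum[a_n]Z^n$ of $\BB^\circ(P)$ is congruent to $\sum[a_n]u^n\in W(P^{\flat\circ})$. The rest follows from Theorem \ref{known}(1), since $\xi=[t]\eta$.
\end{proof}

\subsection{The gap}\label{s23}

\begin{prop}\label{transfer}
Let $S$ be the standard cover of $R$. If $\pi^N$ kills $H^1(S^{(\bullet)\circ})$, where $0\le N<\frac p{p-1}$, then $[t^N]$ kills $H^1(\BB^\circ(S^{(\bullet)}))$.
\end{prop}

\begin{proof}
Put $\varepsilon=1+N/p-N\in(0,1]$. By the \emph{degree} of an element of $\BB^\circ(S^{(1)})$ we mean the degree in $Z$ of its reduction modulo $[t^\varepsilon]$. Let $Y\in\BB^\circ(S^{(1)})$ be a cocycle of degree at most $r$, where $r\ge0$.

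By hypothesis $\pi^N\theta(Y)=d(a^\sharp)$ for some $a\in S^{\flat\circ}$. Let $a_0,a_1$ be the two images of $a$ in $(S^{(1)})^\flat$, and put $\zeta=[a]/[t^N]$. We have $v(a_0^\sharp-a_1^\sharp)\ge N$, so Lemma \ref{witt}(1) gives
\[
d\zeta\in\BB^\circ(S^{(1)}),\qquad d\zeta\equiv[(a_0-a_1)/t^N]\bmod[t^\varepsilon].
\]
In particular $d\zeta$ has degree at most $0$. Since $\theta(d\zeta)=\theta(Y)$, Lemma \ref{witt}(3) gives $Y=d\zeta+\eta Y'$ for a cocycle $Y'\in\BB^\circ(S^{(1)})$. As $\eta$ is monic of degree $1$, the degree of $Y'$ is at most $r-1$.

After $r+1$ such steps the remaining cocycle vanishes modulo $[t^\varepsilon]$. We obtain
\[
Y=d\zeta_1+[t^\varepsilon]Y_1,\qquad\zeta_1\in[t^{-N}]\BB^\circ(S),
\]
where $Y_1\in\BB^\circ(S^{(1)})$ is again a cocycle. Repeating the argument with $Y_1$, and so on, gives $Y=d\big(\sum_{i\ge0}[t^{i\varepsilon}]\zeta_{i+1}\big)$. The series converges in $[t^{-N}]\BB^\circ(S)$.
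\end{proof}

\begin{thm}\label{gap}
If $\nu(R)<\frac p{p-1}$, then $R'=H^0(S^{(\bullet)})$ is perfectoid and represents the $\arc_\varpi$-sheaf of $R$. Moreover, $H^n(S^{(\bullet)\circ})$ is almost zero for all $n\ge1$.
\end{thm}

\begin{proof}
We may take $S$ to be the standard cover. The equalizer of $S^\flat\rightrightarrows(S^{(1)})^\flat$ is a closed perfect subalgebra of $S^\flat$, so it is the tilt of a perfectoid algebra $Q$. The map $Q\to S$ is an isometry, because $Q^\circ/\pi\to S^\circ/\pi$ is injective, and its image lies in $R'$. Uniqueness of expansions gives $H^0(\BB(S^{(\bullet)}))=\BB(Q)$.

Let $f\in R'$, and lift it to $F\in\BB(S)$. Then $dF=\eta Y$ for a cocycle $Y$. By Proposition \ref{transfer} we have $Y=d\zeta$ with $\zeta\in\BB(S)$. So $F-\eta\zeta$ lies in $\BB(Q)$, and $f=\theta(F-\eta\zeta)$ lies in $Q$. Hence $R'=Q$ is perfectoid.

We claim that $R'\to S$ is a perfectoid cover. The first-factor map $i:R'\to P=(R'\cotimes_RS)^u$ is a perfectoid cover. Let $j$ be the composite $R'\subset S\to P$. Its image consists of $0$-cocycles for the cover $i$, so by Theorem \ref{known}(4) we have $j=i\varphi$ for an endomorphism $\varphi$ of $R'$. Composing with the multiplication map $P\to S$ shows that $\varphi$ is the identity. So $i$ factors through $S$, which proves the claim.

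Two maps from $S$ to a uniform algebra that agree on $R$ also agree on $R'$. Thus $R\to S$ and $R'\to S$ have the same Amitsur complex. The $\arc_\varpi$-sheaves of $R$ and $R'$ are then both the coequalizer of the sheaves of $S^{(1)}$ and $S$. The last assertion is Theorem \ref{known}(4) for $R'$.
\end{proof}

\section{The Berkovich Spectrum}\label{sec3}

In Section \ref{s31} we show that exactness of the Amitsur complex in degree $1$ forces the residue fields to be perfectoid. In Section \ref{s32} we show that arc-acyclicity passes to rational domains. These are combined in Section \ref{s33} to prove Theorem \ref{thmA}.

\subsection{Residue fields}\label{s31}

\begin{lemma}\label{trace}
Let $L$ be a complete valued extension of $K$ that is not perfectoid. Let $C$ be a completed algebraic closure of $L$, let $L_0\subset C$ be the closure of $L(\mu_{p^\infty})$, and let $G$ be the absolute Galois group of $L_0$. There is a non-empty open set $\Omega$ of units of $L_0^\circ$ with the following property. For $\alpha\in\Omega$, the Kummer character $\kappa_\alpha:G\to\ZZ_p(1)\simeq\ZZ_p$ is not of the form $g\mapsto gz-z$ with $z\in C$.
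\end{lemma}

\begin{proof}
Let $0<\rho<1$. Say that a unit $\alpha$ is \emph{$\rho$-far} in a field $F\subset C$ if $v(\alpha-h^p)\le\rho$ for all $h\in F$. For integral $h$ we have $(\alpha^{1/p}-h)^p\equiv\alpha-h^p\bmod p$. So it is equivalent to ask that $v(\alpha^{1/p}-h)\le\rho/p$ for all $h\in F$. Put $\delta=1/p^2$, and let $\Omega$ be the set of units of $L_0^\circ$ that are $\delta$-far in $L_0$. It is open.

We first show that $\Omega$ is non-empty. Some $a\in L^\circ$ is not a $p$-th power modulo $\pi^\delta$, so one of $a$ and $1+a$ is a unit $\alpha$ that is $\delta$-far in $L$. Let $h\in L(\mu_{p^n})$ and $H=\Gal(L(\mu_{p^n})/L)\subset\Gal(K(\mu_{p^n})/K)$. Trace maps between finite extensions of $K$ are almost surjective on valuation rings \cite[Theorems 3.7 and 7.9]{Sch1}. So for any $\rho>0$ there is $c\in K(\mu_{p^n})$ with $\sum_{\sigma\in H}\sigma(c)=1$ and $v(c)\ge-\rho$. Put $\alpha_1=\alpha^{1/p}$ and extend each $\sigma$ to $C$. Then
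\[
\alpha_1-\sum_\sigma\sigma(ch)=\sum_\sigma\sigma(c)(\alpha_1-\sigma\alpha_1)+\sum_\sigma\sigma(c)\sigma(\alpha_1-h).
\]
The left side has valuation at most $\delta/p$. The right side has valuation at least $\min(\frac1{p-1},v(\alpha_1-h))-\rho$. Letting $\rho\to0$ gives $v(\alpha_1-h)\le\delta/p$. Hence $\alpha\in\Omega$.

Now let $\alpha\in\Omega$ be arbitrary. Choose compatible roots $\alpha_n=\alpha^{1/p^n}$, and put $L_n=L_0(\alpha_n)$ and $\delta_n=\delta/p^n$. We show by induction that $\alpha_n$ is $\delta_n$-far in $L_n$. If this holds for $n$, then $[L_{n+1}:L_n]=p$, and we claim that
\begin{equation}\label{orth}
v\Big(\sum_{i<p}c_i\alpha_{n+1}^i\Big)\le\min_iv(c_i)+(p-1)\delta_{n+1}\qquad(c_i\in L_n).
\end{equation}
A root $\gamma$ of $\sum c_iT^i$ has degree less than $p$ over $L_n$, so its conjugates stay conjugate over $L_{n+1}$. They are therefore equidistant from $\alpha_{n+1}$. Their mean lies in $L_n$, which gives $v(\alpha_{n+1}-\gamma)\le\delta_{n+1}$. Hence $v(\alpha_{n+1}-\gamma)\le\min(0,v(\gamma))+\delta_{n+1}$, and \eqref{orth} follows from multiplicativity of the Gauss norm.

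For $h=\sum c_i\alpha_{n+1}^i\in L_{n+1}^\circ$, inequality \eqref{orth} gives
\[
v\Big(h^p-\sum c_i^p\alpha_n^i\Big)\ge1-p(p-1)\delta_{n+1}>\delta_{n+1}.
\]
As $\sum c_i^p\alpha_n^i\in L_n$, we get $v(\alpha_{n+1}-h^p)\le\delta_{n+1}$. This completes the induction.

It follows that $\kappa_\alpha$ is surjective. The normalized trace $L_{n+1}\to L_n$ sends $\sum c_i\alpha_{n+1}^i$ to $c_0$. By \eqref{orth}, the normalized traces $L_n\to L_0$ lower valuations by at most $\sum_{m\ge1}(p-1)\delta_m=\delta$. They thus extend to a continuous $G$-invariant linear map $\tau:L_\infty\to L_0$ with $\tau(1)=1$, where $L_\infty$ is the closure of $\bigcup L_n$. Suppose $\kappa_\alpha(g)=gz-z$. Then $z$ is fixed by $\ker\kappa_\alpha$, so $z\in L_\infty$ by the Ax--Sen--Tate theorem \cite{Ax}. Applying $\tau$ gives $\kappa_\alpha=0$, a contradiction.
\end{proof}

\begin{prop}\label{residue}
If $H^1(S^{(\bullet)})=0$ for a perfectoid cover of $R$, then every $\cH(x)$ is perfectoid.
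\end{prop}

\begin{proof}
We may take $S$ to be the standard cover. Put $\BB_2=\BB/\eta^2$. By Lemma \ref{witt}(3) there is an exact sequence $0\to P\to\BB_2(P)\to P\to0$, functorial in the perfectoid algebra $P$. The hypothesis then implies that every $r\in R$ lifts to some $\tilde r\in H^0(\BB_2(S^{(\bullet)}))$.

Suppose $L=\cH(x)$ is not perfectoid, and use the notation of Lemma \ref{trace} with $C=C_x$. For $g\in G$, the projection $S\to C$ and its composite with $g$ agree on $R$, so they define a map $S^{(1)}\to C$. Hence the image of $\tilde r$ in $\BB_2(C)$ is $G$-invariant.

Let $F=\theta(\BB_2(C)^G)\subset L_0$. It is a field, because an element of $\BB_2(C)$ outside $\ker\theta$ is a unit. It contains the image of $R$. It also contains each $K(\mu_{p^n})$, since these fields are perfectoid and fixed by $G$. So $F$ is dense in $L_0$ and contains some $\alpha\in\Omega$.

Choose $\alpha^\flat\in C^\flat$ with sharp $\alpha$, and let $\epsilon=(1,\zeta_p,\dots)\in C^\flat$ be the chosen generator of $\ZZ_p(1)$. The element $[\epsilon]-1$ spans the $C$-line $\ker\theta\subset\BB_2(C)$. So an invariant lift of $\alpha$ has the form $[\alpha^\flat]\big(1-z([\epsilon]-1)\big)$ with $z\in C$. In $\BB_2(C)$ we have
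\[
g[\alpha^\flat]=[\alpha^\flat][\epsilon^{\kappa_\alpha(g)}]=[\alpha^\flat]\big(1+\kappa_\alpha(g)([\epsilon]-1)\big).
\]
Invariance therefore says that $\kappa_\alpha(g)=gz-z$, contrary to Lemma \ref{trace}.
\end{proof}

\subsection{Rational domains}\label{s32}

The following observation is standard; compare \cite[Section 2.8]{KL}.

\begin{lemma}\label{exactloc}
Let $f\in R$, and let $q$ be $T-f$ or $1-fT$. For a uniform Banach $R$-algebra $A$, multiplication by $q$ on $A\langle T\rangle$ is injective with closed image, so $A\langle T\rangle/q$ is the corresponding rational localization. An exact complex of bounded $R$-linear maps between uniform Banach $R$-algebras stays exact after applying $A\mapsto A\langle T\rangle/q$.
\end{lemma}

\begin{proof}
At each point of $\cM(A)$ the Gauss norm is multiplicative and $q$ has norm at least $1$. So $|qh|\ge|h|$ for all $h\in A\langle T\rangle$, which gives the first claim. By the open mapping theorem an exact complex of Banach spaces stays exact after applying $(-)\langle T\rangle$. The cokernel of an injective map of exact complexes is exact.
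\end{proof}

For a finite cover $\cU$ of $\cM(R)$ by rational domains put $S_\cU=\prod_{U\in\cU}\cO(U)$. Its uniformized tensor powers $S_\cU^{(\bullet)}$ form the \v Cech complex of $\cU$.

\begin{prop}\label{rational}
If $R$ is arc-acyclic, then every rational localization of $R$ is uniform and arc-acyclic, and $0\to R\to S_\cU^{(\bullet)}$ is exact for every $\cU$.
\end{prop}

\begin{proof}
On a rational domain $\{|f_1|,\dots,|f_n|\le|g|\}$ the function $|g|$ is bounded away from zero. So every rational localization is a composite of localizations of the form $R\langle T\rangle/q$. For a perfectoid cover $S$, the algebras $S^{(n)}\langle T\rangle/q$ are perfectoid. By their universal property they form the Amitsur complex of $R\langle T\rangle/q\to S\langle T\rangle/q$. Lemmas \ref{exactloc} and \ref{indep} now give the first claim.

Consider the double complex $(S_\cU^{(m)}\cotimes_RS^{(n)})^u$. For fixed $m$ it resolves $S_\cU^{(m)}$, by the first claim. For fixed $n$ it resolves $S^{(n)}$, by Theorem \ref{known}(4). Hence $S_\cU^{(\bullet)}$ and $S^{(\bullet)}$ have the same cohomology.
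\end{proof}

\subsection{Tate acyclicity}\label{s33}

To a finite set of covers attach their common refinement by intersections. This arranges the complexes $S_\cU^{(\bullet)}$ in a directed system with isometric transition maps. Let $\check C^\bullet$ be its colimit, so that $\check H^n(\cO)=H^n(\check C^\bullet)$ and $\check H^n(\cO^\circ)=H^n(\check C^{\bullet\circ})$. Let $S_\infty$ be the completion of $\check C^0$.

\begin{lemma}\label{cech}
If every $\cH(x)$ is perfectoid, then $R\to S_\infty$ is a perfectoid cover, and $S_\infty^{(\bullet)}$ is the completion of $\check C^\bullet$.
\end{lemma}

\begin{proof}
The space $\cM(S_\infty)=\lim\cM(S_\cU)$ surjects onto $\cM(R)$ by compactness. The description of $S_\infty^{(n)}$ follows from its universal property. It remains to show that Frobenius is surjective on $S_\infty^\circ/\pi^{1/p}=\check C^{0\circ}/\pi^{1/p}$.

Let $(g_U)\in S_\cU^\circ$ and $x\in\cM(R)$. For each $U$ containing $x$ there are $r,s\in R$ with $s(x)\ne0$ and $v\big((g_U-(r/s)^p)(x)\big)>1/p$. These conditions persist near $x$. So $x$ has a rational neighbourhood $V$, disjoint from the remaining members of $\cU$, such that every $g_U$ is a $p$-th power in $\cO(U\cap V)^\circ/\pi^{1/p}$. Finitely many such $V$ cover $\cM(R)$, and they give the required refinement.
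\end{proof}

\begin{lemma}\label{disconnected}
Let $R$ be uniform with perfectoid residue fields, and let $S$ be a perfectoid cover with totally disconnected spectrum. Then $Q=S^{\cotimes_R(n+1)}$ is uniform.
\end{lemma}

\begin{proof}
Clopen subsets of $\cM(S)$ correspond to idempotents \cite[Section 7.4]{Ber}. For $s=(s_0,\dots,s_n)\in\cM(S)^{n+1}$ and $a\in Q$, put $|a|_s=\inf|(e_0\otimes\dots\otimes e_n)a|$, where the $e_i$ range over idempotents with $e_i(s_i)=1$. By compactness $|a|=\sup_s|a|_s$. So it suffices to show that each $|\cdot|_s$ is power-multiplicative.

The completed colimit of the $e_iS$ is uniform with spectrum $\{s_i\}$, so it is the field $\cH(s_i)$. Hence the completion of $Q$ for $|\cdot|_s$ is $\cH(s_0)\cotimes_R\cdots\cotimes_R\cH(s_n)$. This algebra has empty spectrum, and so vanishes, unless all the $s_i$ lie over one point $x$. In that case it is also the tensor product over $\cH(x)$, because a bounded map out of $\cH(x)$ is determined by its restriction to $R$. Theorem \ref{known}(2) then applies.
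\end{proof}

\begin{thm}\label{main}
The three conditions of Theorem \ref{thmA} are equivalent, and they imply its last two assertions.
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Lemma \ref{indep}. By Proposition \ref{residue} they imply that all residue fields are perfectoid, so we may assume this. Let $D$ be the augmented complex $R^\circ\to\check C^{0\circ}\to\check C^{1\circ}\to\cdots$, and let $\widehat D$ be its $p$-adic completion. Either of (1) and (3) gives $R=R^u$. By Lemma \ref{cech}, $\widehat D$ is then the augmented complex $R^\circ\to S_\infty^{(\bullet)\circ}$.

Assume (3). Each cohomology group of $D$ is killed by a power of $p$, so $D$ is derived $p$-complete. Its terms are $p$-torsion free, so $D\to\widehat D$ is a quasi-isomorphism. Hence $\widehat D[1/p]$ is exact, which is (2).

Assume (1). Then $\widehat D[1/p]$ is exact, and $D[1/p]$ is exact by Proposition \ref{rational}. Since $p$ acts invertibly on $\widehat D/D$, this quotient is exact as well. So $D$ and $\widehat D$ have the same cohomology, and Lemma \ref{indep} shows that $R$ is boundedly acyclic.

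The last two assertions are Proposition \ref{rational} and Lemma \ref{disconnected}. The spectrum of the Gelfand transform is a Stone--\v Cech compactification of a discrete set \cite[Proposition 1.2.3]{Ber}, hence totally disconnected.
\end{proof}

\section{Perfectoid Spaces}\label{sec4}

The algebras of Theorem \ref{thmC} are obtained by gluing two affinoid perfectoid spaces. Section \ref{s41} expresses the descent exponent in terms of the gluing. Sections \ref{s42} and \ref{s43} construct a bundle that kills one cohomology class in a controlled way. Section \ref{s44} iterates this construction.

\subsection{Gluing data}\label{s41}

\begin{defn}
A \emph{gluing datum} $\cA$ consists of maps of perfectoid algebras $A_1\to A_{12}\leftarrow A_2$ and elements $f_i\in A_i^{\flat\circ}\cap(A_i^\flat)^\times$. We require that $f_1f_2=1$ in $A_{12}^\flat$, and that the maps $(A_i^\circ/\pi)[1/f_i]\to A_{12}^\circ/\pi$ are isomorphisms. Inside $A_{12}$ we write $A_i^\circ$ for the image of $A_i^\circ$, and we put
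\[
H(\cA)=A_{12}^\circ/(A_1^\circ+A_2^\circ).
\]
An \emph{extension} of gluing data is a compatible triple of isometric maps preserving $f_1$ and $f_2$.
\end{defn}

In a gluing datum $A_{12}^\circ$ is the $\pi$-adic completion of $A_i^\circ[1/f_i^\sharp]$. So $A_{12}$ is the rational localization $A_i\langle1/f_i^\sharp\rangle$. The completed union of a chain of extensions is again a gluing datum, as one checks modulo $\pi$.

\begin{prop}\label{glue}
Suppose a power of $\pi$ kills $H(\cA)$. Then $R=A_1\times_{A_{12}}A_2$ is arc-acyclic, and $\nu(R)=\inf\{r:\pi^rH(\cA)=0\}$.
\end{prop}

\begin{proof}
The sequence $0\to R\to A_1\times A_2\to A_{12}\to0$ is exact. Let $f=(f_1^\sharp,1/f_2^\sharp)\in R^\times$, and apply Lemma \ref{exactloc} with $q=T-f$. We get an exact sequence
\[
0\to R\langle f\rangle\to A_1\times A_{12}\to A_{12}\to0.
\]
Thus $R\langle f\rangle=A_1$, and symmetrically $R\langle1/f\rangle=A_2$. So $S=A_1\times A_2$ is a perfectoid cover of $R$, and $S^{(\bullet)}$ is the \v Cech complex of the cover by $\{|f|\le1\}$ and $\{|f|\ge1\}$. The complex $S^{(\bullet)\circ}$ is then homotopy equivalent to the alternating \v Cech complex $A_1^\circ\times A_2^\circ\to A_{12}^\circ$. Now apply Lemma \ref{indep}.
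\end{proof}

\begin{example}[A Hartogs figure]\label{start}
Let $M\ge1$ be an integer. Over $K^\flat$ consider the affinoid domains
\[
\{0\le v(f)\le M,\ v(fz)\ge0\}\qquad\text{and}\qquad\{-M\le v(f)\le0,\ v(z/f)\ge0\}
\]
in the $(f,z)$-plane. Let $A_1$, $A_2$ and $A_{12}$ be the untilts of the completed perfections of these domains and of their intersection. Put $f_1=f$ and $f_2=1/f$. The monomials $(f^iz^j)^\sharp$ form an orthogonal basis of all three algebras, from which one sees that this is a gluing datum $\cA$. The element $z^\sharp$ has valuation $-M$ in $A_1$ and $A_2$, and valuation $0$ in $A_{12}$. So the coefficient of $z^\sharp$ defines a surjection $H(\cA)\to K^\circ/\pi^M$.
\end{example}

\subsection{Binomial coefficients}\label{s42}

For $q,j\in\ZZ[1/p]$ with $q\ge0$, let $C(q,j)\in\ZZ_p$ be the coefficient of $[Y]^j$ in $[1+Y]^q\in W(\FF_p[Y^{1/p^\infty}])$. Thus $C(q,j)=\lim_m\binom{qp^m}{jp^m}$. It vanishes unless $0\le j\le q$, and for fixed $q$ the family $(C(q,j))_j$ tends to zero. For $P$ perfectoid and $h\in P^{\flat\circ}$ we have
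\begin{equation}\label{binom}
((1+h)^q)^\sharp=\sum_jC(q,j)(h^j)^\sharp.
\end{equation}

\begin{lemma}\label{carry}
All exponents below lie in $\ZZ[1/p]$.
\begin{enumerate}[(1)]
\item For $q,j>0$ we have $v(C(q,j))\ge v(q)-v(j)$. Equality holds if $j=p^r$ with $r\le v(q)$.
\item Let $k,n\ge1$ be integers, let $0\le e'\le e$ with $p^ne'\in\ZZ$, and let $0<a<p^{-n-2k-1}$. Then $p^{k+2}$ divides $C(p^ke,e-e')\,C(p^ke,p^{1-n}-a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\{\cdot\}$ for the fractional part. For $0\le j\le q$, call $i\in\ZZ$ a \emph{carry} of $(q,j)$ if $\{p^iq\}<\{p^ij\}$. By Legendre's formula, $v(C(q,j))$ is the number of carries. Every $i$ with $-v(q)\le i<-v(j)$ is a carry. If $j=p^r$ with $r\le v(q)$ there are no others: for $i\ge-r$ we have $\{p^ij\}=0$, and for $i<-v(q)$ we have $\{p^iq\}\ge p^{i+v(q)}\ge\{p^ij\}$. This proves (1).

For (2), put $q=p^ke$. We may assume $p^{1-n}-a\le q$. Let $i$ be one of the $k+2$ integers with $n+k\le i\le n+2k+1$, so that $p^ia<1$. Suppose $i-k$ is not a carry of $(q,p^{1-n}-a)$. Then
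\[
\{p^ie\}=\{p^{i-k}q\}\ge1-p^{i-k}a.
\]
So $\{p^ie\}=1-\delta$ with $0<p^k\delta<1$, and
\[
\{p^iq\}=1-p^k\delta<1-\delta=\{p^i(e-e')\}.
\]
Hence $i$ is a carry of $(q,e-e')$. Each such $i$ therefore contributes a factor $p$ to the product.
\end{proof}

\subsection{Twisted tori}\label{s43}

Call a number $N$ \emph{allowed} if $N=k+\beta$, where $k\ge1$ is an integer and $\beta\in\ZZ[1/p]$ satisfies $\frac1{p-1}<\beta<\frac p{p-1}$. The allowed numbers are dense in $[\frac p{p-1},\infty)$. For such $N$ put
\[
\varepsilon_N=\min\big(\beta,\ (p-1)\beta-1,\ 1+\beta/p-\beta\big)\in(0,1).
\]

\begin{const}\label{torus}
Let $N=k+\beta$ be allowed, let $A$ be perfectoid, and let $y\in A^{\flat\circ}$. Let $A'$ be the perfectoid algebra with tilt
\[
A'^\flat=A^\flat\langle x^{\pm1/p^\infty},w_1^{1/p^\infty},w_2^{1/p^\infty},\dots\rangle.
\]
Put $b=t^\beta y$ and $\tau_n=t^{p^{n-1}+\beta/p}$, and define
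\[
\tilde x=x\,(1+b/x)^{p^k}\prod_{n\ge1}(1+\tau_nw_n)^{p^k}\in A'^{\flat\circ}.
\]
The substitution $x\mapsto\tilde x$ is an automorphism of $A^{\flat\circ}\langle x^{\pm1},w_1,w_2,\dots\rangle$, because it is the identity modulo $t^\beta$. It therefore induces automorphisms of $A'^\flat$ and $A'$.

In formulas in $A$ or $A'$, a product of powers of elements of the tilt stands for its image under $\sharp$. With this convention, the monomials $w^\alpha x^e$ form an orthonormal basis of $A'$ over $A$, and so do the monomials $w^\alpha\tilde x^e$. Here $e\in\ZZ[1/p]$, and $\alpha$ is a finitely supported sequence in $\ZZ[1/p]_{\ge0}$.
\end{const}

\begin{lemma}\label{translate}
There is a unit $c$ of $K^\circ$ such that $\tilde x-x\equiv c\,\pi^Ny\bmod\pi^{N+\varepsilon_N}A'^\circ$.
\end{lemma}

\begin{proof}
Consider \eqref{binom} with $q=p^k$ and $v(h)\ge\beta$. Let $j\ne0,1$ and $r=v(j)$. By Lemma \ref{carry}(1), the $j$-th term has valuation at least $k-r+j\beta$. If $r=0$, this is at least $k+2\beta$. If $r\ne0$, it is at least $k+p^r\beta-r$. The function $r\mapsto p^r\beta-r$ is convex, equals $\beta$ at $0$, and is at least $\beta+\varepsilon_N$ at $\pm1$. So
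\[
((1+h)^{p^k})^\sharp\equiv1+C(p^k,1)h^\sharp\bmod\pi^{N+\varepsilon_N},\qquad v(C(p^k,1))=k.
\]
Apply this to $h=b/x$ and to each $h=\tau_nw_n$. The latter factors are congruent to $1$, because $v(\tau_n)\ge1+\beta/p\ge\beta+\varepsilon_N$.
\end{proof}

The variables $w_n$ play no role in Lemma \ref{translate}. They make room for the following retraction. Put $a_n=p^{1-n}$ and $E=\ZZ[1/p]\cap(0,1)$. For $e\ne0$ put $n(e)=-v(e)$. Then $E$ is the disjoint union of the finite sets $E_n=\{e\in E:n(e)=n\}$, $n\ge1$.

\begin{prop}\label{retract}
There is a continuous $A^\circ$-linear map $\lambda:A'^\circ\to A^\circ$ with $\lambda(1)=1$ and the following properties.
\begin{enumerate}[(1)]
\item $\lambda$ kills every monomial $w^\alpha x^e$ other than $1$ and the $w_n^{a_n}x^e$ with $e\in E_n$.
\item $\lambda(\tilde x^e)\in\pi^NA^\circ$ for all $e\ne0$.
\item Suppose $\alpha\ne0$ and $\lambda(w^\alpha\tilde x^e)\notin\pi^NA^\circ$. Then $w^\alpha=w_n^a$ for some $n$ and some $a\ge p^{-n-2k-1}$. Moreover $0<e\le1+N/\beta$ and $\lambda(w^\alpha\tilde x^e)\in K^\circ y^e$.
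\end{enumerate}
\end{prop}

\begin{proof}
Given $\mu=(\mu_e)\in\ZZ_p^E$, define $\lambda$ by $\lambda(1)=1$, property (1), and
\[
\lambda(w_n^{a_n}x^e)=p\,\mu_e\,\tau_n^{-a_n}b^e\qquad(e\in E_n).
\]
These values lie in $A^\circ$, since $v(\tau_n^{a_n})=1+\beta p^{-n}$ and $e\ge p^{-n}$. We will choose $\mu$ so that (2) holds.

If $e\le0$, then $\tilde x^e$ involves only exponents of $x$ that are at most $e$. So $\lambda(w^\alpha\tilde x^e)=0$ unless $\alpha=0$ and $e=0$. From now on let $e>0$ and $q=p^ke$. By \eqref{binom},
\begin{equation}\label{expand}
\tilde x^e=\Big(\sum_jC(q,j)\,b^jx^{e-j}\Big)\prod_{n\ge1}\Big(\sum_jC(q,j)\,\tau_n^jw_n^j\Big).
\end{equation}
Hence
\begin{equation}\label{bracket}
\lambda(\tilde x^e)=p^kb^e\Big(p^{-k}C(q,e)+\sum_{e'\in E}M(e,e')\mu_{e'}\Big),\qquad
M(e,e')=p^{1-k}C(q,e-e')\,C(q,a_{n(e')}).
\end{equation}
Lemma \ref{carry}(1) shows that $p^{-k}C(q,e)\in\ZZ_p$, and it controls $M$ as follows.
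\begin{itemize}
\item If $n(e')\ne n(e)$, then $v(e-e')\le v(e)$. So $p^k$ divides $C(q,e-e')$, and $M(e,e')\in p\ZZ_p$.
\item If $n(e')=n(e)=n$, then $v(C(q,a_n))=k-1$, so $M(e,e')\in\ZZ_p$. It is a unit for $e'=e$, and zero for $e'>e$.
\end{itemize}
So the bracket in \eqref{bracket} lies in $\ZZ_p$. For $e\ge1$ this gives (2), as $v(p^kb^e)\ge N$.

Each row of the matrix $(M(e,e'))_{e,e'\in E}$ tends to zero, so the matrix defines an endomorphism of $\ZZ_p^E$. Modulo $p$ it is block diagonal for the partition $E=\bigsqcup E_n$, and each block is a finite triangular matrix with non-zero diagonal. As $\ZZ_p^E$ is $p$-complete and $p$-torsion free, the endomorphism is bijective. We choose $\mu$ so that the bracket vanishes for all $e\in E$. This proves (2).

For (3), formula \eqref{expand} shows that $\lambda(w^\alpha\tilde x^e)=0$ unless $w^\alpha=w_n^a$ with $0<a\le a_n$. In that case
\[
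\lambda(w_n^a\tilde x^e)=p\,\tau_n^{-a}\pi^{\beta e}\,y^e\sum_{e'\in E_n}C(q,e-e')\,C(q,a_n-a)\,\mu_{e'}.
\]
The sum vanishes unless $e\ge p^{-n}$, and $v(p\,\tau_n^{-a}\pi^{\beta e})\ge\beta(e-p^{-n})$. So the value lies in $K^\circ y^e$, and it is divisible by $\pi^N$ if $e>1+N/\beta$. If $a<p^{-n-2k-1}$, it is divisible by $p^{k+2}$ by Lemma \ref{carry}(2), and $k+2>N$.
\end{proof}

\subsection{The range of the exponent}\label{s44}

\begin{prop}\label{step}
Let $\cA$ be a gluing datum, let $N$ be allowed, and let $y_0\in A_{12}^\circ$. There are an extension $\cA\to\cA'$ and an $A_{12}^\circ$-linear retraction $\lambda:A_{12}'^\circ\to A_{12}^\circ$ such that
\[
\pi^Ny_0\in A_1'^\circ+A_2'^\circ+\pi^{N+\varepsilon_N}A_{12}'^\circ
\qquad\text{and}\qquad
\lambda(A_i'^\circ)\subset A_i^\circ+\pi^NA_{12}^\circ\quad(i=1,2).
\]
\end{prop}

\begin{proof}
By the definition of a gluing datum, there are $y\in A_{12}^{\flat\circ}$ and an integer $d_0\ge0$ such that $y^\sharp\equiv y_0\bmod\pi$ and $f_1^{d_0}y$ comes from $A_1^{\flat\circ}$. Apply Construction \ref{torus} to $A_{12}$ and $y$ to obtain $A_{12}'$. Let $\lambda$ be as in Proposition \ref{retract}.

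For each $n\ge1$ choose an integer $d_n\ge d_0(1+N/\beta)p^{n+2k+1}$ so large that
\begin{equation}\label{choice}
f_2^{d_na_n}\lambda(w_n^{a_n}x^e)\in A_2^\circ+\pi^NA_{12}^\circ\qquad\text{for all }e\in E_n.
\end{equation}
This is possible because $E_n$ is finite and $A_2^\circ[1/f_2^\sharp]$ is dense in $A_{12}^\circ$. Let $A_i'$ be the perfectoid algebra with tilt
\[
A_i^\flat\langle x_i^{\pm1/p^\infty},w_{i,1}^{1/p^\infty},w_{i,2}^{1/p^\infty},\dots\rangle,
\]
and map it to $A_{12}'$ by
\[
x_1\mapsto\tilde x,\qquad x_2\mapsto x,\qquad w_{i,n}\mapsto f_i^{d_n}w_n.
\]
Both substitutions define automorphisms of $A_{12}'$ over $A_{12}$, so $\cA'$ is a gluing datum. Since $\tilde x\in A_1'^\circ$ and $x\in A_2'^\circ$, Lemma \ref{translate} gives the first assertion.

The $A_i^\circ$-module $A_i^\circ+\pi^NA_{12}^\circ$ is closed, so the second assertion can be checked on monomials. For $i=2$ it follows from Proposition \ref{retract}(1) and \eqref{choice}. For $i=1$, Proposition \ref{retract}(2) and (3) leave only the monomials $(f_1^{d_n}w_n)^a\tilde x^e$ with $a\ge p^{-n-2k-1}$ and $0<e\le1+N/\beta$. Modulo $\pi^N$, the image of such a monomial under $\lambda$ is a $K^\circ$-multiple of
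\[
f_1^{d_na}y^e=f_1^{d_na-d_0e}(f_1^{d_0}y)^e.
\]
This lies in $A_1^\circ$, because $d_na\ge d_0e$.
\end{proof}

\begin{thm}\label{range}
For every real $N\ge\frac p{p-1}$ there is an arc-acyclic Banach algebra $R$ with $\nu(R)=N$.
\end{thm}

\begin{proof}
Let $I=\{a\in K:v(a)\ge N\}$. A \emph{marking} of a gluing datum is a $K^\circ$-linear surjection $\ell:A_{12}^\circ\to K^\circ/I$ that kills $A_1^\circ+A_2^\circ$. Example \ref{start}, with $M\ge N$, provides a marked datum $\cA_0$.

Choose allowed numbers $N_j\ge N$ converging to $N$. If $\cA$ is marked by $\ell$ and we apply Proposition \ref{step} with some $N_j$, then $\ell\circ\lambda$ is a marking of $\cA'$ that extends $\ell$. Compatible markings also extend to the completed union of a chain, since $I$ is open.

Given a marked datum $\cA_m$, well-order the pairs $(j,y_0)$ with $y_0\in(A_m)_{12}^\circ$. Apply Proposition \ref{step} to each $(N_j,y_0)$ in turn, taking completed unions at limit stages. This produces a marked extension $\cA_{m+1}$. Let $\cA$ be the completed union of the $\cA_m$, with its marking.

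Every element of $A_{12}^\circ$ is congruent modulo $\pi$ to an element of some $(A_m)_{12}^\circ$. Hence, for each $j$,
\[
\pi^{N_j}A_{12}^\circ\subset A_1^\circ+A_2^\circ+\pi^{N_j+\varepsilon_{N_j}}A_{12}^\circ.
\]
As $A_1$ and $A_2$ are complete, successive approximation shows that $\pi^{N_j}$ kills $H(\cA)$. On the other hand $H(\cA)$ surjects onto $K^\circ/I$, so no $\pi^r$ with $r<N$ kills it. By Proposition \ref{glue}, the algebra $R=A_1\times_{A_{12}}A_2$ is arc-acyclic and $\nu(R)=N$.
\end{proof}

\end{document}
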